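\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\res}{\operatorname{res}}

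\begin{document}

\title{On the exact motivic multiplicativity defects of cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Y$ be a smooth projective complex variety of dimension $n$ with trivial Chow groups, and let $\rho$ be the largest integer with $b_{2\rho}(Y)>b_{2\rho-2}(Y)$. Put $\mathfrak s=(d-2)n+2\rho$ if $2\rho<n$, and $\mathfrak s=2(d-1)n$ if $2\rho=n$.
We prove that every cyclic cover $X\rightarrow Y$ of degree $d$ with smooth ample branch divisor satisfies $\mathfrak d_m(X)\leq\min\{(m-1)n,\mathfrak s\}$, and that equality holds for all $m\geq2$ when the branch divisor is very general of large degree.
This replaces Xu's bounds $mn$ and $2dn$ by the optimal ones, for every $Y$, $d$ and $m$.
We also determine exactly which modified diagonals of these very general covers vanish.
In particular, such a cover has a multiplicative Chow--K\"unneth decomposition if and only if $d=2$ and $Y$ has the Betti numbers of $\mathbb P^n$.
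\end{abstract}

\maketitle

\section{Introduction}
\bigskip

Let $\{\pi_i^X\}_{0\leq i\leq 2n}$ be a Chow--K\"unneth (CK) decomposition of a smooth connected projective variety $X$ of dimension $n\geq1$. The powers of $X$ carry the product decompositions, and the classes in
\begin{equation*}
\CH^r_s(X^k):=(\pi_{2r-s}^{X^k})_*\CH^r(X^k)
\end{equation*}
are said to have \emph{grade} $s$. Let $\delta_k:X\rightarrow X^k$ be the diagonal embedding, and put $\Delta_{I_m}^X:=\delta_{m+1*}[X]$. For $m\geq2$, Xu \cite[Definition~2.3]{X25} calls the decomposition \emph{$m$-fold $\tau$-multiplicative} if
\begin{equation*}
\pi_k^X\circ\Delta_{I_m}^X\circ(\pi_{i_1}^X\otimes\cdots\otimes\pi_{i_m}^X)=0
\quad\text{unless}\quad 0\leq i_1+\cdots+i_m-k\leq\tau.
\end{equation*}
For a self-dual decomposition, this says that $\Delta_{I_m}^X$ has components only in grades $0,\ldots,\tau$.
The \emph{$m$-fold defect} $\mathfrak d_m(X)$ is the minimum of $\tau$ over all CK decompositions, and the \emph{stable defect} is $\mathfrak{sd}(X):=\sup_m\mathfrak d_m(X)$.
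Thus $\mathfrak d_2(X)=0$ exactly when $X$ has a multiplicative CK (MCK) decomposition in the sense of \cite{SV16}.

For a point class $o_X$ and $k\geq3$, the $k$-th modified diagonal \cite{OG14} can be written, as in \cite{MY16}, in the form
\begin{equation*}
\Gamma^k(X,o_X)=\bigl((\Delta_X-X\times o_X)^{\otimes k}\bigr)_*\delta_{k*}[X]\in\CH_n(X^k).
\end{equation*}

The problem of computing $\mathfrak d_m(X)$ is posed in \cite[Question~2.5]{X25}.
For a cyclic cover $f:X\rightarrow Y$ of degree $d$ of a variety with trivial Chow groups, branched over a smooth ample divisor $D$, Xu \cite[Theorem~1.1]{X26} proved that $\mathfrak d_m(X)\leq mn$ and $\mathfrak{sd}(X)\leq2dn$.
Under the extra hypothesis that all classes of positive codimension on $Y$ are supported on $D$, the same theorem shows that $\Gamma^{d+1}(X,o_X)$ comes from $Y^{d+1}$, and that $X$ has an MCK decomposition when $d=2$.
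Earlier, Voisin's theorem on finite covers \cite[Theorem~1.3]{Voi15}, which extends work of Colombo and van Geemen \cite{CvG93} on curves, gave $\Gamma^{dn+1}(X,o_X)=0$.
In the opposite direction, very general curves of genus at least three and very general surfaces of degree at least seven in $\mathbb P^3$ have no MCK decomposition; see \cite{C83} and \cite[Sections~3 and~4]{FLV21}.

In this paper we find the optimal bounds for cyclic covers. Let $L$ be an ample divisor on $Y$, and consider the graded algebra
\begin{equation*}
\overline A:=\CH^*(Y)/L\cdot\CH^*(Y).
\end{equation*}
Let $\rho$ be its top degree, and let $\nu$ be the largest number of elements of positive degree with nonzero product. By hard Lefschetz, $\rho$ is the largest integer with $b_{2\rho}(Y)>b_{2\rho-2}(Y)$, and $\nu\leq\rho\leq n/2$. Set
\begin{equation*}
\mathfrak s:=\begin{cases}(d-2)n+2\rho&\text{if }2\rho<n,\\ 2(d-1)n&\text{if }2\rho=n,\end{cases}
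\qquad
\kappa:=\begin{cases}d+\nu&\text{if }2\rho<n,\\ \max\{d+\nu,2d\}&\text{if }2\rho=n.\end{cases}
\end{equation*}
These numbers do not change when $L$ is replaced by a multiple.

\begin{theorem}\label{thm1.1}
Let $Y$ be a smooth connected projective variety of dimension $n\geq1$ with trivial Chow groups, let $L$ be an ample divisor on $Y$, and let $d\geq2$.
For a cyclic cover $f:X\rightarrow Y$ of degree $d$ with smooth branch divisor $D$, let $o_X$ be the class of a ramification point, and put $o_Y:=f_*o_X$, $f_k:=f^{\times k}$ and $R^*(X^k):=f_k^*\CH^*(Y^k)$.
\begin{enumerate}
\item[(i)] If $D\in|dL|$, then for every $m\geq2$ the natural CK decomposition of $X$ is $m$-fold $\min\{(m-1)n,\mathfrak s\}$-multiplicative.

\item[(ii)] If $D\in|dL|$ and $k>\kappa$, then
\begin{equation*}
\Gamma^k(X,o_X)=d^{1-k}f_k^*\Gamma^k(Y,o_Y).
\end{equation*}
In particular, $\Gamma^k(X,o_X)=0$ for $k>\max\{n,\kappa\}$.

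\item[(iii)] There is an integer $\ell_0=\ell_0(Y,L,d)$ with the following property. If $\ell\geq\ell_0$ and $D\in|d\ell L|$ is very general, then
\begin{equation*}
\mathfrak d_m(X)=\min\{(m-1)n,\mathfrak s\}\quad\text{for all }m\geq2,
\qquad \mathfrak{sd}(X)=\mathfrak s,
\end{equation*}
and $\Gamma^k(X,o_X)\notin R^*(X^k)$ for $3\leq k\leq\kappa$.
\end{enumerate}
\end{theorem}

Part (iii) is the main point. It is a lower bound over all CK decompositions, and it uses no conjecture on motives. We obtain the following consequences.

(1) A very general cover of large degree has an MCK decomposition if and only if $d=2$ and $Y$ has the Betti numbers of $\mathbb P^n$. The extra hypothesis in \cite[Theorem~1.1(ii)]{X26} is necessary as well as sufficient for such covers.

(2) The optimal bound for $\mathfrak{sd}(X)$ in terms of $n$ and $d$ alone is $2(d-1)n$ for even $n$, and $(d-1)n-1$ for odd $n$.

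(3) Voisin's bound $dn+1$ is attained by covers of surfaces with $b_2\geq2$, for every $d$. For $n\geq3$, Theorem \ref{thm1.1} gives a smaller bound, which is optimal.

The upper bounds refine the argument with zero-sum sequences of characters in \cite{X26}.
For the lower bounds we spread cycles over the parameter space and follow the strategy of Nori's connectivity theorem \cite{N93}, using vector fields on the universal family in the spirit of \cite{Voi94}.
On a power of $X$, the positivity needed for Nori's argument fails along the diagonals.
We degenerate $D$ to a union of many divisors of bounded degree, and show that the failure is then confined to an explicit set of diagonals. Topological classes on these diagonals extend to classes that detect our cycles.
\bigskip

\textbf{Conventions}. The ground field is $\C$. Chow groups have rational coefficients, which we extend to $\C$ when we use characters; this does not affect whether a class vanishes. A variety has \emph{trivial Chow groups} if its cycle class map is injective. Its motive is then a sum of Lefschetz motives \cite{K09}. The cover branched over $D=\{s=0\}\in|dL|$ is given by $w^d=s$ in the total space of $\cO_Y(L)$. Cohomology with compact support refers to the analytic topology.
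\bigskip

\section{Proof of the main theorem}
\bigskip

We first deduce Theorem \ref{thm1.1} from a statement about degenerate covers, Proposition \ref{prop2.2}. The second half of the section proves that proposition.

Choose a homogeneous basis $\{\beta\}$ of $\CH^*(Y)=H^*(Y,\mathbb Q)$ containing $[Y]$. Let $\{\beta^\vee\}$ be the Poincar\'e dual basis, and write $|\beta|$ for the codimension of $\beta$. Then $\Delta_Y=\sum_\beta\beta\times\beta^\vee$.
For a character $\psi$ of the Galois group $G=\mu_d$, let $\epsilon_\psi\in\CH^n(X\times X)$ be the projector onto the $\psi$-eigenspace. As $\epsilon_1=\frac1df_2^*\Delta_Y$, we have
\begin{equation}\label{eq:diag}
\Delta_X=\sum_{\psi\neq1}\epsilon_\psi+\frac1d\sum_\beta f^*\beta\times f^*\beta^\vee.
\end{equation}
The \emph{natural} CK decomposition $\{\pi_i^X\}$ of \cite[Section~2]{X26} is obtained by placing each $\epsilon_\psi$ with $\psi\neq1$ in $\pi_n^X$, and the summand indexed by $\beta$ in $\pi^X_{2n-2|\beta|}$. It is self-dual, and the summand indexed by $[Y]$ is $\pi_{2n}^X=X\times o_X$.

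For a family $\psi=(\psi_i)_{i\in I}$ of $h\geq1$ nontrivial characters and $z\in\CH^r(Y)$, put
\begin{equation*}
C(\psi;z):=\Bigl(\bigotimes_{i\in I}\epsilon_{\psi_i}\Bigr)_*\delta_{h*}f^*z\in\CH_{n-r}(X^I).
\end{equation*}
For the empty family, put $C(\emptyset;z):=\deg f^*z$, which is zero unless $r=n$. For $J\subseteq I$, we write $J'$ for the complement and $\psi_J$ for the subfamily indexed by $J$.

\begin{lemma}\label{lem2.1}
Suppose that $h\geq1$ and $C(\psi;z)\neq0$. Then $\prod_i\psi_i=1$ and $z\notin L\cdot\CH^*(Y)$, so that $h\geq2$ and $r\leq\rho$. If moreover $h>d$, then $2\rho=n$, $r=0$ and $h\leq2d$.
\end{lemma}
\begin{proof}
The class $\delta_{h*}f^*z$ is invariant under the diagonal action of $G$, so $\prod_i\psi_i=1$.
If $z\in L\cdot\CH^*(Y)$, then $f^*z$ is supported on the ramification divisor. In that case $\delta_{h*}f^*z$ is invariant under all of $G^I$, and $C(\psi;z)=0$.

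Let $h>d$. Comparing partial products, we find a nonempty proper subset $J\subset I$ with $\prod_{i\in J}\psi_i=1$. Write
\begin{equation*}
\delta_{h*}f^*z=(\delta_{|J|}\times\delta_{|J'|})_*(\Delta_X\cdot p_1^*f^*z).
\end{equation*}
By equivariance, $(\bigotimes_{i\in J}\epsilon_{\psi_i})\circ\delta_{|J|*}$ factors through $\epsilon_1$. We may therefore replace $\Delta_X$ by $\frac1df_2^*\Delta_Y$, which gives
\begin{equation*}
C(\psi;z)=\frac1d\sum_\beta C(\psi_J;z\beta)\times C(\psi_{J'};\beta^\vee).
\end{equation*}
A nonzero term has $r+|\beta|\leq\rho$ and $n-|\beta|\leq\rho$. Hence $n+r\leq2\rho\leq n$, so $r=0$ and $|\beta|=\rho=n/2$.
Both factors of this term involve a class of positive codimension. By what we have just proved, $|J|\leq d$ and $|J'|\leq d$.
\end{proof}

We now set up the families used for the lower bounds. Put $\cL:=\cO_Y(\ell L)$ and $S:=H^0(Y,\cL^d)$.
For a morphism $T\rightarrow S$, let $\cX_T\rightarrow T$ be the family of covers $w^d=s$. Let $\cV_T\subset\cX_T$ be the open subset $w\neq0$, which is smooth over $T$. Fibre powers over $T$ are denoted by $\cX_T^I$ and $\cV_T^I$. A \emph{relative $e$-cycle} is a cycle of dimension $\dim T+e$.

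Fix $\lambda$ such that $\lambda L$ and $(\lambda+1)L$ are very ample and their sections take independent values at any $2d$ distinct points. For large $\ell$, write
\begin{equation*}
\cL^d=A_1\otimes\cdots\otimes A_M,\qquad A_j\in\{\cO_Y(\lambda L),\cO_Y((\lambda+1)L)\}.
\end{equation*}
Let $B:=\prod_jH^0(Y,A_j)$. It maps to $S$ by $b=(l_j)\mapsto s_b:=\prod_jl_j$.

Let $\chi$ be the inverse of the character by which $G$ acts on $w$. For a family $a=(a_i)_{i\in I}$ of $h$ integers in $[1,d-1]$, put $a(J):=\sum_{i\in J}a_i$ and $C(a;z):=C((\chi^{a_i});z)$. The same formula defines a relative cycle on $\cV_T^I$. We call the pair $(a,z)$ \emph{critical} in either of the following cases:
\begin{enumerate}
\item[(A)] $a(I)=d$ and $z\in\CH^r(Y)$ does not lie in $L\cdot\CH^*(Y)$;
\item[(B)] $a(I)=2d$, some $J\subset I$ has $a(J)=d$, $z=[Y]$ and $2\rho=n$.
\end{enumerate}

\begin{proposition}\label{prop2.2}
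There is an integer $\ell_0$ such that the following holds for every $\ell\geq\ell_0$ and every smooth morphism $T\rightarrow B$ with $T$ connected.
\begin{enumerate}
\item[(1)] Let $\gamma$ be a relative $e$-cycle on $\cV_T$ with $e\geq1$, and let $\psi\neq1$. Then the cohomology class of $\epsilon_{\psi*}\gamma$ vanishes over a dense open subset of $T$.
\item[(2)] Let $(a,z)$ be critical. Then there is no equality
\begin{equation*}
C(a;z)=\sum_{J\subsetneq I,\ a(J)=d}C(a_J;[Y])\times_T\mu_J
\quad\text{in }H^*(\cV_T^I,\C)
\end{equation*}
in which the $\mu_J$ are relative $0$-cycles on $\cV_T^{J'}$. In case {\rm(A)} the sum is empty.
\end{enumerate}
\end{proposition}

We will also use the following standard fact.

\begin{lemma}\label{lem2.3}
Let $g:\mathcal Z\rightarrow S'$ be smooth and projective over a smooth connected variety, and suppose that the generic fibre has a CK decomposition. Let $\xi$ be a cycle on $\mathcal Z$ whose restriction to the generic fibre has grade $s\leq0$ and is homologically trivial. Then the cohomology class of $\xi$ vanishes over a dense open subset of $S'$.
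\end{lemma}
\begin{proof}
Let $p$ be the codimension of $\xi$. After shrinking $S'$, the projectors spread out and $\pi_{2p-s}$ fixes $\xi$. They act on the Leray spectral sequence of $g$, which degenerates \cite{D68}, and $\pi_i$ acts on $H^j(S',R^qg_*\C)$ as the identity if $q=i$ and as zero otherwise. If the class of $\xi$ were nonzero, its leading term would therefore lie in $H^s(S',R^{2p-s}g_*\C)$. This is impossible for $s<0$. For $s=0$, that term is the class of $\xi$ on the fibres, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
(i) Apply \eqref{eq:diag} to each factor of $\delta_{k*}[X]$. We obtain
\begin{equation}\label{eq:expand}
\delta_{k*}[X]=\sum_{I\subseteq\{1,\ldots,k\}}\ \sum_{(\psi_i)_{i\in I}}\ \sum_{(\beta_i)_{i\notin I}}d^{|I|-k}\,
C\Bigl(\psi;\prod_{i\notin I}\beta_i\Bigr)\times\prod_{i\notin I}f^*\beta_i^\vee,
\end{equation}
where the last product is exterior. A term with $|I|=h$ and $\sum|\beta_i|=r$ has grade $(h-2)n+2r$.
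Nonzero terms with $h=0$ have $r=n$ and grade zero. By Lemma \ref{lem2.1}, the other nonzero terms have $h\geq2$ and $2r\leq2\rho\leq n$. In particular, no grade is negative.

Take $k=m+1$. If $h=m+1$, then $r=0$ and the grade is $(m-1)n$. If $2\leq h\leq m$, the grade is at most $(m-2)n+n=(m-1)n$.
Furthermore, the grade is at most $(d-2)n+2\rho\leq\mathfrak s$ if $2\leq h\leq d$. If $h>d$, Lemma \ref{lem2.1} shows that it is at most $(2d-2)n=\mathfrak s$.

(ii) The class $\Gamma^k(X,o_X)$ is the sum of those terms of \eqref{eq:expand} in which every $\beta_i$ has positive codimension. Consider a nonzero such term with $h\geq2$. By Lemma \ref{lem2.1}, $k-h\leq\nu$. So $k\leq d+\nu$ if $h\leq d$. If $h>d$, then $2\rho=n$ and $r=0$, so $k=h\leq2d$.
For $k>\kappa$, only the terms with $h=0$ remain, and their sum is $d^{1-k}f_k^*\Gamma^k(Y,o_Y)$. They vanish for $k>n$, because then $\prod_i\beta_i=0$.

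(iii) Let $\ell_0$ be as in Proposition \ref{prop2.2}, let $\ell\geq\ell_0$, and let $D$ be very general. We will prove the following assertion.

\smallskip
\noindent$(*)$ \emph{Let $(a,z)$ be critical. Let $\{\pi_j^{(i)}\}_j$, for $i\in I$, be any CK decompositions of $X$, and put $\varphi_i:=\epsilon_{\chi^{a_i}}\circ\pi_n^{(i)}$. Then $(\bigotimes_i\varphi_i)_*\delta_{h*}z'\neq0$ for every $z'\in\CH^r(X)$ homologous to $f^*z$.}
\smallskip

\emph{Step 1: deduce (iii) from $(*)$.}
Give each factor of $X^{m+1}$ an arbitrary CK decomposition. This covers the definition of $\mathfrak d_m$, since the transpose of a CK decomposition is again one.
Let $(a,z)$ be critical with $h\leq m+1$, and with $h\leq m$ if $r>0$.
Apply to $\Delta_{I_m}^X$ the projectors of index $n$ on the first $h$ factors, of index $2n-2r$ on the next factor if $r>0$, and of index $2n$ on all the others. The resulting component has grade $(h-2)n+2r$.

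If $r>0$, intersect this component with $f^*z$ on the factor $h+1$. Then push forward to $X^h$. Since ${}^t\pi_{2n}$ fixes $[X]$, the result is $(\bigotimes_i\pi_n^{(i)})_*\delta_{h*}z'$ with $z'=({}^t\pi_{2n-2r})_*f^*z$. By $(*)$, the component is nonzero.

Choose $z_\rho\in\CH^\rho(Y)$ with nonzero image in $\overline A$. We use the following critical pairs, where $1^j$ stands for $j$ entries equal to $1$:
\begin{equation*}
\begin{array}{l|l|l|l}
\text{range of }m&a&z&\text{grade}\\ \hline
m\leq d-1&(1^m,d-m)&[Y]&(m-1)n\\
m\geq d&(1^d)&z_\rho&(d-2)n+2\rho\\
d<m\leq2d-1,\ \ 2\rho=n&(1^m,2d-m)&[Y]&(m-1)n\\
m\geq2d-1,\ \ 2\rho=n&(1^{2d})&[Y]&2(d-1)n
\end{array}
\end{equation*}
For every $m\geq2$, one of the rows gives the grade $\min\{(m-1)n,\mathfrak s\}$. Together with (i), this determines $\mathfrak d_m(X)$ and $\mathfrak{sd}(X)$.

Now let $3\leq k\leq\kappa$. There is a critical pair $(a,z)$ such that $h\leq k$ and $z=z_1\cdots z_{k-h}$, with each $z_j$ of positive codimension. Indeed, take $a=(1^{k-1},d-k+1)$ if $k\leq d$, take $a=(1^d)$ if $d<k\leq d+\nu$, and take $a=(1^{k-1},2d-k+1)$ otherwise. In the last case $2\rho=n$, so $\nu\geq1$ and $k\geq d+2$.
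Apply $\epsilon_{\chi^{a_i}}$ on the first $h$ factors of $X^k$, intersect with the $f^*z_j$ on the other factors, and push forward to $X^h$. This operation kills $R^*(X^k)$ and sends $\Gamma^k(X,o_X)$ to $C(a;z)$. The latter is nonzero by $(*)$, applied to the natural decomposition.

\emph{Step 2: remove the choice of the CK decompositions.}
The variety $Y$, the divisor $L$ and the basis $\{\beta\}$ are defined over a countable field. Over this field, a very general $X$ is isomorphic as a scheme to the geometric generic fibre of $\cX_S\rightarrow S$; see \cite[Lemma~2.1]{Via13}. So it suffices to prove $(*)$ for that fibre.
Suppose that it fails. Spread all the data over a variety $S'$, \'etale over $S$, such that $\cX_{S'}\rightarrow S'$ is smooth. We use Lemma \ref{lem2.3} for the natural decompositions of $X$ and $X\times X$, shrinking $S'$ as needed.

The invariant part of $z'-f^*z$ comes from a homologically trivial class on $Y$, so it is zero. Thus $z'-f^*z$ has grade $2r-n\leq0$, and its class in $H^*(\cX_{S'},\C)$ vanishes.

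Next write $\varphi_i=\sum_j\varphi_i\circ\pi_j^X$. The $j$-th summand has grade $j-n$. The summands with $j<n$ and the difference $\varphi_i\circ\pi_n^X-\epsilon_{\chi^{a_i}}$ are homologically trivial, so their classes in $H^*(\cX_{S'}^2,\C)$ vanish. The summands with $j>n$ are read off from \eqref{eq:diag}. Hence $\varphi_i$ has the same class in $H^*(\cX_{S'}^2,\C)$ as
\begin{equation*}
\epsilon_{\chi^{a_i}}+\sum_{2|\beta|<n}f^*\beta\times\gamma_{i,\beta},
\qquad\gamma_{i,\beta}:=\frac1d\varphi_{i*}f^*\beta^\vee.
\end{equation*}
Here $\gamma_{i,\beta}$ is a relative $|\beta|$-cycle fixed by $\epsilon_{\chi^{a_i}}$. Relative correspondences act on cohomology through their classes. The failure of $(*)$ therefore gives
\begin{equation}\label{eq:relation}
\sum_{J\subseteq I}\ \sum_{(\beta_i)_{i\in J'}}C\Bigl(a_J;z\prod_{i\in J'}\beta_i\Bigr)\times\prod_{i\in J'}\gamma_{i,\beta_i}=0
\end{equation}
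in $H^*(\cX_{S'}^I,\C)$, and hence in $H^*(\cV_{S'}^I,\C)$. The exterior products are taken over the base.

\emph{Step 3: specialize.}
The map $B\times S\times\mathbb A^1\rightarrow S$, $(b,s,t)\mapsto s_b+ts$, is surjective. Let $\widetilde T$ be the normalization of $B\times S\times\mathbb A^1$ in a finite extension of its function field containing $\C(S')$. Let $T$ be an irreducible component of $\{t=0\}\subset\widetilde T$.
After shrinking $\widetilde T$ around the generic point of $T$, we may assume that $\widetilde T$ is smooth, that $T$ is a smooth principal divisor, that $\widetilde T\setminus T$ maps to $S'$ over $S$, and that $T\rightarrow B$ is smooth.

Extend $\gamma_{i,\beta}$ to $\cV_{\widetilde T}$ by taking its closure and applying $\epsilon_{\chi^{a_i}}$. The left-hand side of \eqref{eq:relation} becomes a class on the smooth variety $\cV_{\widetilde T}^I$ that vanishes off the divisor $\cV_T^I$. It is thus a Gysin image from this divisor. The normal bundle is trivial, so the class restricts to zero on $\cV_T^I$.

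Hence \eqref{eq:relation} holds on $\cV_T^I$, with relative $|\beta|$-cycles $\gamma_{i,\beta}$ fixed by $\epsilon_{\chi^{a_i}}$. By Proposition \ref{prop2.2}(1), we may shrink $T$ so that all the terms with some $|\beta_i|>0$ vanish. The remaining terms have the form $C(a_J;z)\times_T\mu_J$, where $\mu_J$ is a relative $0$-cycle. The one with $J=\emptyset$ is zero because $r<n$. By equivariance, the others are zero unless $d$ divides $a(J)$. The term with $J=I$ is $C(a;z)$. This contradicts Proposition \ref{prop2.2}(2).
\end{proof}

It remains to prove Proposition \ref{prop2.2}. We may shrink $T$ freely. So assume that $T$ is affine and that the divisors $D_j=\{l_j=0\}$ are smooth and cross normally in every fibre over $T$. Put $N:=\dim T$ and $K:=\C(T)$, and now write $D=\sum_jD_j$ for the branch divisor on $Y_K$.
The numbers $N$ and $M$ grow with $\ell$. It is essential that all the exponents $u$ below are independent of $\ell$ and $T$, and that the lower bounds for $\ell$ are independent of $T$. \emph{Bounded} will mean bounded independently of $\ell$ and $T$.

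Let $a=(a_i)_{i\in I}$ be a family of $h$ integers in $[1,d-1]$ with $a(I)\leq2d$. There are only finitely many such families. Put $\cY:=Y^I\times T$. Let $\cD\subset\cY$ be the sum of the pullbacks of the branch divisor from the $h$ factors, and let $\cU:=\cY\setminus\cD$. Define
\begin{equation*}
\cC_a^p:=\Omega^p_{\cY}(\log\cD)\otimes\bigl(\boxtimes_{i\in I}\cL^{-a_i}\bigr).
\end{equation*}
As in \cite[Section~3]{EV92}, we regard its local sections as forms on $\cV_T^I$, namely as logarithmic forms multiplied by $\prod_iw_i^{a_i}$. The exterior derivative makes $\cC_a^\bullet$ a complex. On $\cU$, it resolves a local system $\mathbb L_a$ of rank one, and $H_c^*(\cU,\mathbb L_a)$ is the $(\chi^{-a_i})_i$-eigenspace of $H_c^*(\cV_T^I,\C)$.

For $c\geq0$, let $\cE_a^c$ be the restriction of $\cC_a^{N+hn-c}$ to $Y^I_K$. If $\cT_I$ denotes the restriction of $T_{\cY}(-\log\cD)$ to $Y_K^I$, then
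\begin{equation}\label{eq:E}
\cE_a^c\cong{\textstyle\bigwedge^c}\cT_I\otimes\bigl(\boxtimes_{i\in I}(\omega_Y\otimes\cL^{d-a_i})\bigr).
\end{equation}
For a nonempty $J\subseteq I$, let $\Delta_J=Y\times Y^{J'}\subseteq Y^I$ be the locus where the coordinates indexed by $J$ agree. The logarithmic $1$-forms pulled back from $Y^{J'}\times T$ form a subbundle of $\Omega^1_{\cY}(\log\cD)$. On $\Delta_J$, the quotient is $\Omega^1_Y(\log D)^{\oplus J}$. Consequently:
\begin{equation}\label{eq:filt}
\begin{gathered}
\cE_a^c|_{\Delta_J}\text{ has a filtration of bounded length with quotients }E\boxtimes\cE_{a_{J'}}^{c'},\\
\text{where }E\text{ is a vector bundle on }Y_K\text{ and }0\leq c'\leq c.
\end{gathered}
\end{equation}

Let $Z$ be a closed subset of a power of $Y$, with ideal $\cI$. Consider a collection of vector bundles $\cE$ on this power, defined over $K$ and depending on $\ell$ and $T$. We say that $\cE$ is \emph{$q_0$-negligible along $Z$} if, for each coherent sheaf $F$ defined over $\C$, there is an exponent $u$ such that
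\begin{equation*}
H^q(\cI^uF\otimes\cE)\longrightarrow H^q(F\otimes\cE)
\end{equation*}
is zero for all $q>q_0$ and all sufficiently large $\ell$. Systems $(\cI^uF)_u$ of this kind go back to Deligne's coherent cohomology with compact support \cite{D66}.
Negligibility is preserved by extensions of bundles: choose $u$ for the subbundle, and then apply the definition to the quotient bundle and $\cI^uF$. Put
\begin{equation*}
Z_1(a):=\bigcup_{a(J)\geq d}\Delta_J,\qquad
Z_2(a):=\bigcup_{a(J)=d}(\Delta_J\cap\Delta_{J'})\quad\text{if }a(I)=2d.
\end{equation*}

\begin{lemma}\label{lem2.4}
Fix $a$ and $c$.
\begin{enumerate}
\item[(1)] The bundle $\cE_a^c$ is $0$-negligible along $Z_1(a)$.
\item[(2)] The bundles $E\boxtimes\cE_a^c$ on $Y\times Y^I$ are $n$-negligible along $Y\times Z_1(a)$, uniformly in the vector bundle $E$ on $Y_K$.
\item[(3)] If $a(I)=2d$, then $\cE_a^c$ is $n$-negligible along $Z_2(a)$.
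\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: d\'evissage.}
In each case, write $H(F):=\bigoplus_{q>q_0}H^q(F\otimes\cE)$. Call $F$ \emph{good} if $H(\cI^uF)\rightarrow H(F)$ is zero for some $u$ and all large $\ell$.

The sheaves $F$ such that $\cI^uF$ is good for all $u$ are closed under extensions. Indeed, let $0\rightarrow F'\rightarrow F\rightarrow F''\rightarrow0$ be exact, and fix $u$. Choose $u_1\geq u$ such that $H(\cI^{u_1}F')\rightarrow H(\cI^uF')$ is zero. By Artin--Rees, there is $u_2\geq u$ with $\cI^{u_2}F\cap F'\subseteq\cI^{u_1}F'$. Choose $u_3\geq u_2$ such that $H(\cI^{u_3}F'')\rightarrow H(\cI^{u_2}F'')$ is zero. The image of $H(\cI^{u_3}F)$ in $H(\cI^{u_2}F)$ then comes from $H(\cI^{u_2}F\cap F')$, so it dies in $H(\cI^uF)$.

Every coherent sheaf is an iterated extension of torsion-free sheaves on integral subvarieties. By induction on the dimension of the support, it suffices to show that a torsion-free sheaf $F$ on an integral subvariety $P$ is good, assuming that all sheaves with support of smaller dimension are good. For this it is enough to find a subsheaf $F_0\subseteq F$, independent of $\ell$ and generically equal to $F$, such that $H(F_0)\rightarrow H(F)$ is zero for large $\ell$. For then $H(F)$ injects into $H(F/F_0)$, and $F/F_0$ is good.

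\emph{Step 2: restrict to a stratum.}
We prove (1) and (2) together, working on $Y^v\times Y^I$ with $v\in\{0,1\}$ and $q_0=vn$. If $P\subseteq Y^v\times Z_1(a)$, then $\cI F=0$ and $F$ is good.
Otherwise, partition $I$ into the classes $J_1,\ldots,J_k$ of indices whose coordinates agree identically on $P$. Then $a(J_t)<d$ for all $t$. Moreover, $P$ lies in $Y^v\times Y^k$, and its image in $Y^k$ lies in no diagonal.

Let $\cT$ be the analogue of $\cT_I$ on $Y_K^k$. Choosing one index in each $J_t$ gives a splitting
\begin{equation*}
\cT_I^\vee|_{Y^k}=\cT^\vee\oplus\cR,\qquad
\cR:=\bigoplus_tp_t^*\Omega^1_Y(\log D)^{\oplus(|J_t|-1)}.
\end{equation*}
So $\cE_a^c|_{Y^k}$ is a direct sum of bundles
\begin{equation}\label{eq:stratum}
{\textstyle\bigwedge^i}\cR\otimes{\textstyle\bigwedge^{c'}}\cT\otimes\mathcal M,\qquad
\mathcal M:=\boxtimes_t(\omega_Y\otimes\cL^{d-a(J_t)}),
\end{equation}
with $i\leq hn$ and $c'\leq c$. Up to a fixed twist, $\mathcal M$ is the $\ell$-th power of a fixed ample line bundle.

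Let $\Sigma$ be the bundle on $Y$ of tuples of first-order differential operators on $A_1,\ldots,A_M$ with a common scalar symbol. It is an extension of $T_Y$ by $\cO_Y^M$. Since $D$ has normal crossings, applying the operators to the $l_j$ gives an exact sequence of vector bundles
\begin{equation}\label{eq:atiyah}
0\longrightarrow T_Y(-\log D)\longrightarrow\Sigma\longrightarrow\bigoplus_jA_j\longrightarrow0.
\end{equation}
Let $\Theta$ be the tangent space of $T$ at its generic point. It surjects onto $\bigoplus_jH^0(Y,A_j)\otimes K$, because $T\rightarrow B$ is smooth. In the same way as in \eqref{eq:atiyah}, $\cT$ is the kernel of
\begin{equation*}
\partial:\cQ:=\Bigl(\bigoplus_tp_t^*\Sigma\Bigr)\oplus(\Theta\otimes\cO)\longrightarrow\bigoplus_{t,j}p_t^*A_j,
\end{equation*}
where $\partial$ is given on $\Theta$ by evaluating the sections of $A_j$ at the $k$ points.

\emph{Step 3: split $\cT$ off $\cQ$ with a fixed denominator.}
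Choose a point of $P$ whose $k$ coordinates in $Y^k$ are distinct. For each of the two bundles $\cO_Y(\lambda L)$ and $\cO_Y((\lambda+1)L)$, choose $k$ sections whose evaluation matrix is invertible at this point. Let $\phi$ be the product of the two determinants. It is a section of a line bundle $\mathcal G$ on $Y^k$, it does not vanish identically on $P$, and it does not depend on $\ell$.

Cramer's rule, applied separately for each $j$, gives a map $\sigma:\bigoplus_{t,j}p_t^*A_j\rightarrow\Theta\otimes\mathcal G$ with $\partial\sigma=\phi$. Then $\phi-\sigma\partial$ maps $\cQ$ to $\cT\otimes\mathcal G$, and it restricts to $\phi$ on $\cT$. Taking exterior powers, we see that for $c'\leq c$ multiplication by $\phi^c$ factors as
\begin{equation}\label{eq:factor}
{\textstyle\bigwedge^{c'}}\cT\otimes\mathcal G^{-c}\longrightarrow{\textstyle\bigwedge^{c'}}\cQ\otimes\mathcal G^{-c}\longrightarrow{\textstyle\bigwedge^{c'}}\cT.
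\end{equation}

The bundle $\cQ$ is an extension of $T_{Y^k}$ by a trivial bundle. By the dual of \eqref{eq:atiyah}, $\cR=\cR_0/\cR_1$, where $\cR_1$ is a sum of line bundles $p_t^*A_j^{-1}$ and $\cR_0$ is an extension of a trivial bundle by a fixed bundle. So $\bigwedge^i\cR$ has a left resolution with terms $\operatorname{Sym}^j\cR_1\otimes\bigwedge^{i-j}\cR_0$.
It follows that $\bigwedge^i\cR\otimes\bigwedge^{c'}\cQ$ has a finite left resolution by vector bundles, each filtered by direct sums of bundles from a finite list independent of $\ell$ and $T$. Serre vanishing relative to $Y^v$ now gives
\begin{equation*}
H^q\Bigl(F\otimes E\otimes{\textstyle\bigwedge^i}\cR\otimes{\textstyle\bigwedge^{c'}}\cQ\otimes\mathcal G^{-c}\otimes\mathcal M\Bigr)=0
\end{equation*}
for $q>vn$ and large $\ell$, uniformly in the bundle $E$ on $Y_K^v$.
Since $F$ is torsion-free on $P$, the subsheaf $F_0:=\phi^cF$ is isomorphic to $F\otimes\mathcal G^{-c}$. By \eqref{eq:stratum} and \eqref{eq:factor}, the map $H(F_0)\rightarrow H(F)$ is zero. This proves (1) and (2).

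\emph{Step 4: prove (3).}
If $P\not\subseteq Z_1(a)$, then (1) allows us to take $F_0=\cI_{Z_1(a)}^uF$. Otherwise $P\subseteq\Delta_J$ for some minimal $J$ with $a(J)\geq d$, and then $J'\neq\emptyset$. The set $Z_1(a_{J'})$ is empty if $a(J)>d$, and it is the small diagonal of $Y^{J'}$ if $a(J)=d$. In both cases $Y\times Z_1(a_{J'})\subseteq Z_2(a)$. Hence $F$ is good, by \eqref{eq:filt} and (2).
\end{proof}

We next pass to de Rham complexes. Let $g:\cY\rightarrow T$ be the projection. Once $\ell$ and the exponents are fixed, only finitely many coherent sheaves $\mathcal F$ on $\cY$ will occur, and we shrink $T$ so that all their $R^qg_*\mathcal F$ are locally free. By Serre duality on the Stein manifold $T$ \cite{S55}, the cohomology with compact support of a vector bundle on $T$ is concentrated in degree $N$. Hence
\begin{equation}\label{eq:stein}
H_c^{N+q}(\cY,\mathcal F)=H_c^N(T,R^qg_*\mathcal F).
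\end{equation}
For $0\leq e\leq n$, let $\cK:=\cC_a^{\leq N+e}$ be the quotient of $\cC_a^\bullet$ by its terms of degree greater than $N+e$. Define
\begin{equation*}
\cH_a^e:=\mathbb H_c^{2N+2e}(\cY,\cK).
\end{equation*}
Given a closed subset $Z\subseteq Y^I$ with ideal $\cI$, let $\cK_u\subseteq\cK$ be the subcomplex with terms $\cI^{u+N+e-p}\cC_a^p$.
Let $\mathbb L_{a!}$ be the extension of $\mathbb L_a$ by zero to $\cY$. The natural map $\mathbb L_{a!}\rightarrow\cK$ sends the extension by zero from $\cU\setminus(Z\times T)$ into every $\cK_u$. This gives maps
\begin{equation}\label{eq:top}
H_c^{2N+2e}(\cU\cap(Z\times T),\mathbb L_a)\longrightarrow\mathbb H_c^{2N+2e}(\cY,\cK/\cK_u),
\end{equation}
which are compatible as $u$ varies.

\begin{lemma}\label{lem2.5}
Suppose that $\cE_a^c$ is $e$-negligible along $Z$ for every $c$. For each $u$ there is $u'\geq u$ such that the following holds for large $\ell$, after shrinking $T$.
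\begin{enumerate}
\item[(1)] The image of $\mathbb H_c^{2N+2e}(\cK_{u'})$ in $\cH_a^e$ lies in the image of $H_c^{N+e}(\cI^u\cC_a^{N+e})$.
\item[(2)] Every class in the image of \eqref{eq:top} lifts to $\cH_a^e$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:stein}, the spectral sequence of the stupid filtration of $\cK_u$ has terms
\begin{equation*}
E_1^{p,N+q}=H_c^N(T,R^qg_*\cK_u^p),\qquad p\leq N+e,\quad0\leq q\leq hn.
\end{equation*}
In total degrees $2N+2e$ and $2N+2e+1$, all these terms have $q>e$, except for the one with $(p,q)=(N+e,e)$. That term maps onto the last step of the filtration in degree $2N+2e$.
In these two degrees, both $c=N+hn-p$ and $N+e-p$ are bounded. By hypothesis, there is $u_1\geq u$ such that $\cK_{u_1}\rightarrow\cK_u$ is zero on all these terms with $q>e$. So this map raises the filtration by one step, except possibly on the last step in degree $2N+2e$.

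Iterating $hn+1$ times, we obtain $u'$ such that (1) holds and the map $\mathbb H_c^{2N+2e+1}(\cK_{u'})\rightarrow\mathbb H_c^{2N+2e+1}(\cK_u)$ is zero. The obstruction to the lifting in (2) lies in the image of this map, because \eqref{eq:top} factors through $\cK/\cK_{u'}$.
\end{proof}

One more lemma is needed for case (B). Let $a(I)=2d$ and $a(J)=d$, and write $a':=a_{J'}$. Where the points of the cover indexed by $J$ coincide, $\prod_{i\in J}w_i^{a_i}$ equals $s$, which cancels the logarithmic poles in these variables. Restriction therefore gives a morphism of complexes
\begin{equation*}
\res_J:\cC_a^\bullet\longrightarrow\Omega_Y^\bullet\boxtimes\cC_{a'}^\bullet,
\end{equation*}
whose target lives on $\Delta_J\times T=Y\times(Y^{J'}\times T)$.
Let $\cE$ and $\cE'$ be the restrictions of $\cC_a^{N+n}$ and $\cC_{a'}^N$ to the generic fibres. A component of $\res_J$ is a surjection $\cE|_{\Delta_J}\rightarrow\omega_Y\boxtimes\cE'$. Together with the trace $H^n(Y,\omega_Y)=\C$, it defines
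\begin{equation*}
\Phi_J:H^n(Y_K^I,\cE)\longrightarrow H^0(Y_K^{J'},\cE').
\end{equation*}
Let $\cJ_J$ be the ideal of the union of the $\Delta_{J_1}$ with $a(J_1)=d$ and $J_1\neq J$. Let $\cI_\Delta$ be the ideal of the small diagonal $\Delta=Z_1(a')$ of $Y^{J'}$.

\begin{lemma}\label{lem2.6}
There is an exponent $u$ such that, for large $\ell$, the image of $H^n(\cJ_J\cE)$ under $\Phi_J$ contains $H^0(\cI_\Delta^u\cE')$.
\end{lemma}
\begin{proof}
Write $P:=\Delta_J$ and $\cJ:=\cJ_J$, and let $\cI$ be the ideal of $Z_2(a)$. Let $F$ be the kernel of $\cJ\rightarrow\cJ\cO_P$. By Lemma \ref{lem2.4}(3) and Artin--Rees, the map
\begin{equation*}
H^{n+1}((\cI^{u_1}\cJ\cap F)\otimes\cE)\longrightarrow H^{n+1}(F\otimes\cE)
\end{equation*}
is zero for some $u_1$. Put $\cJ_1:=\cI^{u_1}\cJ\cO_P$. Then the image of $H^n(\cJ_1\otimes\cE|_P)$ in $H^n(\cJ\cO_P\otimes\cE|_P)$ lifts to $H^n(\cJ\cE)$.

The surjection $\cE|_P\rightarrow\omega_Y\boxtimes\cE'$ is induced by a surjection on one graded piece of \eqref{eq:filt}. So its kernel is again filtered by bundles $E\boxtimes\cE_{a'}^{c'}$. By Lemma \ref{lem2.4}(2), the kernel is $n$-negligible along $Y\times\Delta$. Hence there is $u_2$ such that, with $\cJ_2:=\cI_\Delta^{u_2}\cJ_1$, the image of $H^n(\cJ_2\otimes(\omega_Y\boxtimes\cE'))$ in $H^n(\cJ_1\otimes(\omega_Y\boxtimes\cE'))$ lifts to $H^n(\cJ_1\otimes\cE|_P)$.

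A subset $J_1\neq J$ with $a(J_1)=d$ either equals $J'$ or meets both $J$ and $J'$. So the zero locus of $\cJ_2$ lies in $(Y\times\Delta)\cup P_0$, where $P_0\subset Y\times Y^{J'}$ is the locus where the first coordinate equals one of the others. Choose $u_3$ with $\cI_{P_0}^{u_3}\cI_\Delta^{u_3}\subseteq\cJ_2$, and put
\begin{equation*}
F':=\cI_\Delta^{u_3}\cO_P/\cI_{P_0}^{u_3}\cI_\Delta^{u_3}.
\end{equation*}
The support of $F'$ is finite over $Y^{J'}$. Let $F''$ be the direct image of $F'\otimes\omega_Y$ on $Y^{J'}$.

Let $\xi\in H^0(\cI_\Delta^u\cE')$ with $u\geq u_3$, and let $[\mathrm{pt}]\in H^n(Y,\omega_Y)$ have trace one. The image of $[\mathrm{pt}]\boxtimes\xi$ in
\begin{equation*}
H^n(F'\otimes(\omega_Y\boxtimes\cE'))=H^n(F''\otimes\cE')
\end{equation*}
comes from $H^n(\cI_\Delta^{u-u_3}F''\otimes\cE')$. By Lemma \ref{lem2.4}(1), it is zero if $u$ is large. So $[\mathrm{pt}]\boxtimes\xi$ comes from $H^n(\cJ_2\otimes(\omega_Y\boxtimes\cE'))$. The two liftings above give a class in $H^n(\cJ\cE)$ whose image under $\Phi_J$ is $\xi$.
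\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2.2}]
We use Lemmas \ref{lem2.4}--\ref{lem2.6} a bounded number of times, and we take $\ell_0$ large enough for all of these uses.

\emph{Step 1: pair cycles with $\cH_a^e$.}
Put $\cV:=\cV_T^I$. Choose a compactification $\overline T$ of $T$, and a smooth compactification $\overline\cV$ of $\cV$ with simple normal crossing boundary $E_\infty$, such that $\cV\rightarrow\cY$ extends to $\overline\cV\rightarrow Y^I\times\overline T$.
The preimage of $\cY$ is proper over $\cY$. On it, $\prod_iw_i^{a_i}$ is regular and vanishes along every boundary component. Pullback and extension by zero thus give
\begin{equation*}
\cH_a^e\longrightarrow\mathbb H^{2N+2e}\bigl(\overline\cV,\Omega^{\leq N+e}(\log E_\infty)(-E_\infty)\bigr).
\end{equation*}
The complex $\Omega^\bullet(\log E_\infty)(-E_\infty)$ computes $H_c^*(\cV,\C)$. Its Hodge spectral sequence degenerates, being dual to that of $\Omega^\bullet(\log E_\infty)$ \cite{D71}. So $H_c^{2N+2e}(\cV,\C)$ surjects onto the right-hand side.

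For a subvariety $\Gamma\subseteq\cV$ of dimension $N+e$ and $\theta\in\cH_a^e$, let $\langle\Gamma,\theta\rangle$ be the integral of the pullback of $\theta$ to a resolution of the closure of $\Gamma$. This makes sense because the resolution has no holomorphic forms of degree greater than $N+e$. It equals the usual pairing of $\Gamma$ with any lift of $\theta$ to $H_c^{2N+2e}(\cV,\C)$. Thus $\langle\Gamma,\theta\rangle$ depends only on the class of $\Gamma$ in $H^*(\cV,\C)$. It does not change when we apply $\bigotimes_i\epsilon_{\chi^{a_i}}$ to $\Gamma$.

If $d$ divides $a(I)$, restriction to the small diagonal gives $\res:\cC_a^\bullet\rightarrow\Omega^\bullet_{Y\times T}$. For $z\in\CH^{n-e}(Y)$, we have
\begin{equation}\label{eq:pair}
\langle C(a;z),\theta\rangle=d\int_{z\times T}\res\theta.
\end{equation}

\emph{Step 2: prove (1).}
We may assume $e\leq n$. Write $\psi=\chi^{a_1}$ and take $a=(a_1)$. Then $Z_1(a)$ is empty, so Lemma \ref{lem2.4}(1) says that $H^q(\cE_a^c)=0$ for $q>0$ and bounded $c$. In the spectral sequence from the proof of Lemma \ref{lem2.5}, all the terms contributing to $\cH_a^e$ have $q\geq e\geq1$. Hence $\cH_a^e=0$ after shrinking $T$.
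By Step 1, $\gamma$ pairs to zero with $H_c^{2N+2e}(\cU,\mathbb L_a)$. By Poincar\'e duality, the class of $\epsilon_{\psi*}\gamma$ is zero.

\emph{Step 3: prove (2) in case (A).}
Having shrunk $T$, choose a small ball $T_0\subset T$ over which the family of pairs $(Y,D)$ is topologically trivial. Let $U\subset Y$ be the complement of the branch divisor at a point of $T_0$, and let $[T_0]\in H_c^{2N}(T_0,\C)$ have integral one.

The kernel of $H^{2r}(Y,\C)\rightarrow H^{2r}(U,\C)$ is the sum of the Gysin images of the groups $H^{2r-2}(D_j,\C)$ \cite{D71}. For $2r\leq n$, weak Lefschetz gives
\begin{equation}\label{eq:kernel}
\ker\bigl(H^{2r}(Y,\C)\rightarrow H^{2r}(U,\C)\bigr)=L\cdot H^{2r-2}(Y,\C).
\end{equation}
Put $e:=n-r$. Since $z\notin L\cdot\CH^*(Y)$, we have $2r\leq n$, and there is $\alpha\in H_c^{2e}(U,\C)$ with $\int_Yz\alpha\neq0$.

Here $Z:=Z_1(a)$ is the small diagonal, and $\mathbb L_a$ is canonically trivial on it. Apply Lemmas \ref{lem2.4}(1) and \ref{lem2.5}(2), with $u=1$, to the class $\alpha\times[T_0]$. We obtain $\theta\in\cH_a^e$ such that $\res\theta$ is the image of $\alpha\times[T_0]$. By \eqref{eq:pair},
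\begin{equation*}
\langle C(a;z),\theta\rangle=d\int_Yz\alpha\neq0.
\end{equation*}
So the cohomology class of $C(a;z)$ is nonzero.

\emph{Step 4: construct a class in case (B).}
Now $e=n$ and $Z:=Z_2(a)$. Let $u_0$ be an exponent as in Lemma \ref{lem2.6}, valid for all $J$ with $a(J)=d$. Apply Lemma \ref{lem2.5}(1) to each $a_{J'}$, with $e=0$, the subset $\Delta$ and the exponent $u_0$. Let $u\geq1$ be larger than all the resulting exponents. Shrink $T$ as these lemmas require, and then choose $T_0$ and $U$ as in Step 3.

By \eqref{eq:kernel}, the image of $H_c^n(U,\C)$ in $H^n(Y,\C)$ is the primitive cohomology. This is nonzero because $2\rho=n$, and the intersection form on it is nondegenerate. So there are $\alpha_1,\alpha_2\in H_c^n(U,\C)$ with $\int_Y\alpha_1\alpha_2\neq0$.

The set $Z\cap U^I$ is a union of copies of $U\times U$, one for each unordered pair $\{J,J'\}$ with $a(J)=d$. Any two copies meet exactly in the small diagonal $U$.
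On each copy, $\mathbb L_a$ is trivialized by the flat section $\prod_iw_i^{a_i}/(s(y_J)s(y_{J'}))$, where $y_J$ and $y_{J'}$ are the two coordinates. These trivializations agree on the small diagonal.
The classes $\alpha_1\times\alpha_2$ on the copies all restrict to $\alpha_1\alpha_2$ on the small diagonal. By Mayer--Vietoris, they come from a class $\alpha\in H_c^{2n}(Z\cap U^I,\mathbb L_a)$.

By Lemmas \ref{lem2.4}(3) and \ref{lem2.5}(2), there is $\theta\in\cH_a^n$ that agrees with $\alpha\times[T_0]$ modulo $\cK_u$. By \eqref{eq:pair},
\begin{equation}\label{eq:nonzero}
\langle C(a;[Y]),\theta\rangle=d\int_Y\alpha_1\alpha_2\neq0.
\end{equation}

\emph{Step 5: correct this class.}
Fix $J$ with $a(J)=d$. Put $\cK':=\cC_{a_{J'}}^{\leq N}$, and let $\cK'_u$ be its subcomplex attached to $\Delta$. Since $Y\times\Delta\subseteq Z$, the map $\res_J$ induces maps
\begin{equation*}
\cK\longrightarrow\Omega_Y^\bullet\boxtimes\cK',\qquad
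\cK_u\longrightarrow\Omega_Y^\bullet\boxtimes\cK'_u.
\end{equation*}
Composing the first with integration over $Y$ gives $\Phi_J:\cH_a^n\rightarrow\cH_{a_{J'}}^0$. On classes coming from $H_c^{N+n}(\cC_a^{N+n})$, it is induced by the map $\Phi_J$ of Lemma \ref{lem2.6}. For a relative $0$-cycle $\mu$ on $\cV_T^{J'}$ and any $\theta'\in\cH_a^n$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\langle C(a_J;[Y])\times_T\mu,\theta'\rangle=d\,\langle\mu,\Phi_J\theta'\rangle.
\end{equation}

Modulo $\cK'_u$, the class $\Phi_J\theta$ is obtained by restricting $\alpha\times[T_0]$ to $Y\times\Delta\times T$ and integrating over $Y$. This integral comes from
\begin{equation*}
H_c^{2N}(U\times T_0,\C)=H_c^0(U,\C)=0.
\end{equation*}
Hence $\Phi_J\theta$ comes from $\mathbb H_c^{2N}(\cK'_u)$. By the choice of $u$, it comes from
\begin{equation*}
H_c^N(\cI_\Delta^{u_0}\cC_{a_{J'}}^N)=H_c^N\bigl(T,g_*(\cI_\Delta^{u_0}\cC_{a_{J'}}^N)\bigr).
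\end{equation*}
By Lemma \ref{lem2.6}, we may assume that $T$ was shrunk so that the inclusion of $g_*(\cI_\Delta^{u_0}\cC_{a_{J'}}^N)$ in $g_*\cC_{a_{J'}}^N$ lifts through $\Phi_J$ to an $\cO_T$-linear map into $R^ng_*(\cJ_J\cC_a^{N+n})$. Using \eqref{eq:stein}, we obtain a class $\theta_J\in\cH_a^n$ that comes from $H_c^{N+n}(\cJ_J\cC_a^{N+n})$ and satisfies $\Phi_J\theta_J=\Phi_J\theta$.

The ideal $\cJ_J$ vanishes on the small diagonal and on each $\Delta_{J_1}$ with $a(J_1)=d$ and $J_1\neq J$. So $\res\theta_J=0$ and $\Phi_{J_1}\theta_J=0$.
Therefore $\theta-\sum_J\theta_J$ is killed by every $\Phi_J$, and by \eqref{eq:fubini} it pairs to zero with every cycle $C(a_J;[Y])\times_T\mu_J$. By \eqref{eq:pair} and \eqref{eq:nonzero}, its pairing with $C(a;[Y])$ is nonzero. As the pairing depends only on cohomology classes, this proves (2).
\end{proof}

\begin{remark}
The d\'evissage in Lemma \ref{lem2.4} gives no explicit value for $\ell_0$, and we do not determine the defects for $\ell<\ell_0$. Some lower bound on $\ell$ is needed. For double covers of $\operatorname{Gr}(2,5)$ one has $n=6$, $\rho=2$ and $\mathfrak s=4$, whereas Gushel--Mukai sixfolds, which form the case $\ell=1$, have an MCK decomposition by \cite[Section~3]{X26}.
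\end{remark}
\bigskip

\section{Further applications}
\bigskip

Throughout this section, $Y$ has dimension $n\geq1$ and trivial Chow groups. A \emph{very general cover of large degree} means a cover as in Theorem \ref{thm1.1}(iii). We begin with the existence of MCK decompositions.

\begin{corollary}\label{cor3.1}
Let $f:X\rightarrow Y$ be a very general cover of large degree. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $Y$ has the Betti numbers of $\mathbb P^n$.
\item[(2)] Every class of positive codimension on $Y$ is supported on $D$.
\item[(3)] $\Gamma^{d+1}(X,o_X)\in R^*(X^{d+1})$.
\end{enumerate}
Moreover, $X$ has an MCK decomposition if and only if $d=2$ and these conditions hold.
\end{corollary}
\begin{proof}
By hard Lefschetz, (1) means that $\rho=0$. In that case every class of positive codimension is a multiple of $L$, which gives (2). Conversely, a class of codimension $r\leq n/2$ supported on $D$ is a Gysin image from $H^{2r-2}(D,\mathbb Q)$, so it is a multiple of $L$ by weak Lefschetz. Thus (2) implies $\rho=0$.
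By Theorem \ref{thm1.1}(ii) and (iii), condition (3) holds exactly when $\kappa=d$, that is, when $\rho=0$.
Finally, $\mathfrak d_2(X)=\min\{n,\mathfrak s\}$ is zero exactly when $d=2$ and $\rho=0$.
\end{proof}

\begin{remark}
For $d=2$, the criterion of \cite[Theorem~1.1(iii)]{X26} involves the condition $\delta_{2*}f^*z\in R^*(X^2)$, which is equivalent to $C((1,1);z)=0$. By Lemma \ref{lem2.1} and assertion $(*)$, a very general double cover of large degree satisfies this condition if and only if $z\in L\cdot\CH^*(Y)$.
\end{remark}

Next we give the best bounds that depend only on $n$ and $d$.

\begin{corollary}\label{cor3.3}
Every cyclic cover $X\rightarrow Y$ of degree $d$ with smooth ample branch divisor satisfies
\begin{equation*}
\mathfrak{sd}(X)\leq\begin{cases}2(d-1)n&\text{if $n$ is even},\\ (d-1)n-1&\text{if $n$ is odd}.\end{cases}
\end{equation*}
Equality occurs for all $n\geq1$ and $d\geq2$.
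\end{corollary}
\begin{proof}
The number $\mathfrak s$ increases with $\rho$, and $\rho\leq\lfloor n/2\rfloor$. This value of $\rho$ is attained by $Y=\mathbb P^{\lfloor n/2\rfloor}\times\mathbb P^{\lceil n/2\rceil}$. Apply Theorem \ref{thm1.1}(i) and (iii).
\end{proof}

Finally, we determine which modified diagonals vanish.

\begin{corollary}\label{cor3.4}
Let $f:X\rightarrow Y$ be a very general cover of large degree, and let $k\geq3$. Then $\Gamma^k(X,o_X)=0$ if and only if $k>\max\{n,\kappa\}$.
In particular, if $Y$ is a surface with $b_2(Y)\geq2$, then $\Gamma^{2d}(X,o_X)\neq0$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm1.1}, it remains to treat $k\leq n$. In this range, the intersection number of $\Gamma^k(X,o_X)$ with $f_k^*(L^{n-k+1}\times L\times\cdots\times L)$ is $d\deg L^n\neq0$. For a surface with $b_2(Y)\geq2$, one has $\rho=\nu=1$ and $\kappa=2d$.
\end{proof}

Voisin's theorem states that $\Gamma^j(Y,o_Y)=0$ implies $\Gamma^{d(j-1)+1}(X,o_X)=0$. Corollary \ref{cor3.4} shows that it cannot be improved for $j=3$, for any $d$. For $n\geq3$, on the other hand, $\max\{n,\kappa\}<dn$.

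\begin{example}
Let $X$ be a very general cover of large degree.
\begin{enumerate}
\item[(i)] If $Y$ is a projective space or an odd-dimensional quadric, then
\begin{equation*}
\mathfrak d_m(X)=n\min\{m-1,d-2\}.
\end{equation*}
\item[(ii)] If $Y$ is an even-dimensional quadric, then
\begin{equation*}
\mathfrak d_m(X)=n\min\{m-1,2d-2\}.
\end{equation*}
\item[(iii)] If $Y=\mathbb P^1\times\mathbb P^1$ and $d=2$, then $\mathfrak d_2(X)=2$ and $\mathfrak d_m(X)=4$ for $m\geq3$. Here $\Gamma^4(X,o_X)\neq0$ and $\Gamma^5(X,o_X)=0$.
\end{enumerate}
\end{example}
\bigskip

\end{document}
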